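\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\We}{W_{\exp}}
\newcommand{\dd}{\mathrm{d}}

\title{Entropy factorization beyond sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caputo and Salez derived entropy factorization from three hypotheses on a family of Markov kernels: a $W_\infty$ bound (sectional curvature), an averaged $W_1$ contraction, and a smoothing property. We show that the third can be deleted, together with their moment condition, and that $W_\infty$ can be replaced by a smaller distance which, unlike $W_\infty$, is small for weak interactions. The result has a version for every $\Phi$-entropy, and its proof is a short monotone iteration.

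We deduce approximate Shearer inequalities for spin systems, with explicit constants that are uniform in the spin spaces, the external fields and the degrees. For pair interactions they hold up to the tree threshold $(\Delta-1)\tau=1$, where $\Delta$ is the maximum degree and $\tau$ is the Birkhoff coefficient of an edge. This threshold is optimal for bounds that are uniform in the fields. Below it, the Swendsen--Wang dynamics of the Potts model mixes in $O(\log n)$ steps, even on graphs of unbounded degree. We also prove the conjecture of Caputo and Salez on $\ell_p^n$-spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

\paragraph{Block factorization.}
Let $Z=(Z_1,\dots,Z_n)$ be a random vector with law $\PP$. The entropy of a non-negative function $f\in L\log L$ is $\ent(f):=\EE[f\log f]-\EE[f]\log\EE[f]$. For $A\subset[n]$, let $\EE_A$ and $\ent_A$ denote expectation and entropy conditionally on $Z_{A^c}$. One says that $\PP$ satisfies the \emph{approximate Shearer inequality} with constant $C$ if, for all such $f$ and all probability vectors $(\theta_A)_{A\subset[n]}$,
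\begin{equation}\label{eq:shearer}
\theta_\star\,\ent(f)\ \le\ C\sum_{A\subset[n]}\theta_A\,\EE[\ent_A(f)],
\qquad\text{where}\quad \theta_\star:=\min_{j}\sum_{A\ni j}\theta_A .
\end{equation}
Product measures have $C=1$. For dependent variables, \eqref{eq:shearer} controls the entropy decay of all block Gibbs samplers at once, and it has been studied extensively for that reason \cite{CMT,CP,BCCPSV,CCP}. The chain rule
\begin{equation}\label{eq:chain}
\ent(f)\ =\ \EE[\ent(f|\cG)]+\ent(\EE[f|\cG]),
\end{equation}
valid for any $\sigma$-field $\cG$, turns \eqref{eq:shearer} into an upper bound on $\sum_A\theta_A\ent(\EE_Af)$. We shall also use that $\ent(\EE[f|\cG])$ increases with $\cG$, by Jensen's inequality, so that $\EE[\ent(f|\cG)]$ decreases with $\cG$.

\paragraph{The curvature criterion.}
Building on \cite{Oll,Mun,CMS}, Caputo and Salez \cite{CS} found a geometric route to such bounds.\footnote{All references to \cite{CS} are to the arXiv version of July 2024. We have not compared it with the journal version.} Let $T_1,\dots,T_M$ be $\PP$-preserving kernels on a metric space $(\Omega,d)$, with adjoints $T_i^\star$, and let $\theta$ be a probability vector. Their Theorem~2 states that
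\begin{equation}\label{eq:CS}
\sum_{i=1}^M\theta_i\,\ent(T_i^\star f)\ \le\ (1-\kappa)\,\ent(f),
\end{equation}
provided that $d$ is square-integrable and that the following hold outside null sets:
\begin{enumerate}[(a)]
\item $W_\infty(T_i^\star(x,\cdot),T_i^\star(y,\cdot))\le\ell_i\,d(x,y)$ for each $i$;
\item $\sum_i\theta_i\ell_i\,W_1(T_i(x,\cdot),T_i(y,\cdot))\le(1-\kappa)\,d(x,y)$;
\item each $T_i$ maps bounded functions to Lipschitz functions.
\end{enumerate}
Here $W_r(\mu,\nu)$ is the infimum of $\|d(X,Y)\|_{L^r}$ over all couplings $(X,Y)$ of $\mu$ and $\nu$.

\paragraph{Two obstacles.}
The sectional curvature bound (a) treats a rare event as if it were certain. Consider an Ising model with the Hamming distance. Resampling a spin next to a disagreement creates a second disagreement with positive probability. This forces $\ell_i\ge2$, however weak the interaction is.

The regularity condition (c) typically fails for conditional expectations on continuous spaces. In \cite{CS} it is circumvented for Gaussian measures by an auxiliary semigroup, and it is the reason why the case of $\ell_p^n$-spheres is left as a conjecture.

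\paragraph{Our contribution.}
Theorem~\ref{th:main} below deletes (c) and the moment condition, replaces $W_\infty$ in (a) by a smaller distance, and extends the conclusion to $\Phi$-entropies. We then show that the smaller distance can be estimated by the arguments commonly used for $W_1$: path coupling, Dobrushin's comparison, and recursion along self-avoiding walks. This brings weakly dependent spin systems within reach of the method, with sharp constants or sharp thresholds.

\subsection{General framework}

\paragraph{Markov kernels.}
All functions and metrics below are measurable, and metrics take finite values. We write $\Lip(g)$ for the Lipschitz constant of $g$, and $\osc(g):=\sup g-\inf g$. We fix a probability space $(\Omega,\cF,\PP)$ and a metric $d$ on $\Omega$ which is compatible with it, in the sense that
\begin{equation}\label{eq:dense}
\text{bounded Lipschitz functions are dense in }L^1(\PP).
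\end{equation}
This condition does not involve the kernels. It is trivial if $\inf_{x\ne y}d(x,y)>0$. It also holds whenever $\cF$ is the Borel $\sigma$-field of $d$: Borel sets are approximated in measure by closed sets $F$, and $(1-k\,d(\cdot,F))_+\to\mathbf 1_F$ as $k\to\infty$.

For $1\le i\le M$, let $T_i$ be a Markov kernel from $\Omega$ to a measurable space $\Omega_i$ carrying its own metric $d_i$, and set $\PP_i:=\PP T_i$. We are also given a reverse kernel $T_i^\star$ from $\Omega_i$ to $\Omega$, which means that
\begin{equation}\label{eq:adjoint}
\PP(\dd x)\,T_i(x,\dd y)\ =\ \PP_i(\dd y)\,T_i^\star(y,\dd x).
\end{equation}
Entropies of functions on $\Omega_i$ are taken under $\PP_i$. The setting of \cite{CS} corresponds to $(\Omega_i,d_i,\PP_i)=(\Omega,d,\PP)$.

\paragraph{$\Phi$-entropies.}
Let $\Phi\colon[0,\infty)\to\R$ be continuous, strictly convex, and $C^1$ on $(0,\infty)$. For $f\ge0$ with $f,\Phi(f)\in L^1$, set
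\[
\ent^\Phi(f)\ :=\ \EE[\Phi(f)]-\Phi(\EE[f]).
\]
The main example is $\Phi(u)=u\log u$, for which $\ent^\Phi=\ent$. The powers $\Phi(u)=u^{1+1/r}$, $1\le r<\infty$, give the functionals of Beckner's inequalities, and $r=1$ gives the variance.

\paragraph{A distance adapted to $\Phi$.}
Call a function \emph{admissible} if it takes values in a compact subset of $(0,\infty)$. For probability measures $\mu,\nu$ on $\Omega$, define
\[
W_\Phi(\mu,\nu)\ :=\ \sup_f\ \frac{|\Phi'(\mu(f))-\Phi'(\nu(f))|}{\Lip(\Phi'(f))},
\]
where $f$ runs over admissible functions with $0<\Lip(\Phi'(f))<\infty$. The triangle inequality for $W_\Phi$ is immediate. For $\Phi(u)=u\log u$ we obtain
\[
\We(\mu,\nu)\ =\ \sup_g\ \frac{|\log\mu(e^g)-\log\nu(e^g)|}{\Lip(g)},
\]
with $g$ bounded, Lipschitz and non-constant. Up to the restriction to bounded $g$, this is the metric $\widetilde W_{\Psi_1}$ that E.~Milman \cite{Mil} introduced to study the stability of concentration inequalities.

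\begin{lemma}[Comparison]\label{lm:compare}
We have $\We\le W_\infty$. If $\Phi(u)=u^{1+1/r}$ with $1\le r<\infty$, then $W_\Phi\le W_r$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a coupling of $\mu$ and $\nu$. Almost surely, $g(X)\le g(Y)+\Lip(g)\|d(X,Y)\|_\infty$, and likewise with $X$ and $Y$ exchanged. This gives the first bound. For the second, put $g=\Phi'(f)=(1+1/r)f^{1/r}$. Then $\Phi'(\mu(f))=\|g(X)\|_r$ and $\Phi'(\nu(f))=\|g(Y)\|_r$. By Minkowski's inequality, these differ by at most $\Lip(g)\|d(X,Y)\|_r$.
\end{proof}

\subsection{Main result}

\begin{theorem}[Main result]\label{th:main}
Let $(\theta_1,\dots,\theta_M)$ be a probability vector, let $\ell_1,\dots,\ell_M\ge0$, and let $\kappa\le1$. Suppose that the following two conditions hold.
\begin{enumerate}[(i)]
\item (Backward bound). For each $i$ and all $y,y'\in\Omega_i$,
\[
W_\Phi\left(T_i^\star(y,\cdot),T_i^\star(y',\cdot)\right)\ \le\ \ell_i\,d_i(y,y').
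\]
\item (Forward bound). For all $x,x'\in\Omega$,
\[
\sum_{i=1}^M\theta_i\ell_i\,W_1\left(T_i(x,\cdot),T_i(x',\cdot)\right)\ \le\ (1-\kappa)\,d(x,x').
\]
\end{enumerate}
Then, for every $f\ge0$ with $f,\Phi(f)\in L^1$,
\begin{equation}\label{eq:main}
\sum_{i=1}^M\theta_i\,\ent^\Phi(T_i^\star f)\ \le\ (1-\kappa)\,\ent^\Phi(f).
\end{equation}
\end{theorem}

\begin{remark}[Relation to the earlier criterion]
By Lemma~\ref{lm:compare}, conditions (a) and (b) alone imply \eqref{eq:CS}. They also imply \eqref{eq:main}, with the same $\kappa$, for all the powers $u^{1+1/r}$.

The null sets allowed in \cite{CS} cause no difficulty. Given a null set $N_0$, let $N_{k+1}$ be the union of $N_k$ and of the null sets $\{x\colon T_i(x,N_k)+T_i^\star(x,N_k)>0\}$. All the kernels then restrict to the complement of $\bigcup_kN_k$.

Finally, if (c) does hold, then \eqref{eq:dense} is not needed. Indeed, for any given admissible $f$, the function $\Lambda f$ of Section~\ref{sec:proof} is Lipschitz once a null set has been deleted as above, so Proposition~\ref{pr:lipcase} applies to $f$ directly. Thus \cite[Theorem~2]{CS} is recovered in full.
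\end{remark}

\begin{remark}[Strict improvement]
Let $\PP$ be uniform on $\{-1,1\}$, and let $T=T^\star$ keep the current state with probability $(1+\varepsilon)/2$, where $0<\varepsilon<1$. For every metric, the best values in (a) and (b) are $\ell=1$ and $1-\kappa=\varepsilon$. By Lemma~\ref{lm:birkhoff} below, (i) holds for $\We$ with $\ell=\varepsilon$. Hence Theorem~\ref{th:main} gives $1-\kappa=\varepsilon^2$, which is the optimal constant \cite{AG}.
\end{remark}

\begin{remark}[Finite Wasserstein exponents]
A $W_r$ bound in (i) suffices for $\Phi(u)=u^{1+1/r}$, but no finite $r$ suffices for the entropy. To see this, take $M=1$ and $\Omega=\Omega_1=\{0,1\}$ with the unit distance. Let $\PP(1)=\varepsilon$, $T(1,1)=1$ and $T(0,1)=\sqrt\varepsilon$. Then $T^\star(0,1)=0$ and $T^\star(1,1)\le\sqrt\varepsilon$, so the $W_r$ version of the hypotheses holds with $1-\kappa=\varepsilon^{1/(2r)}$. However, for $f=\mathbf 1_{\{1\}}$ the ratio $\ent(T^\star f)/\ent(f)=\log\PP_1(1)/\log\varepsilon$ tends to $1/2$ as $\varepsilon\to0$.
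\end{remark}

\begin{remark}[Origin of the ingredients]
It was observed in \cite{Mun} and in \cite[Lemma~1]{CMS} that sectional curvature acts through Lipschitz bounds on logarithms. The latter paper also points out that such bounds are strictly weaker than (a). Our Step~1 is the argument of \cite[Proposition~1]{CS}.

The rest of the proof is different. The argument of \cite{CS} analyzes a maximizer of the entropy ratio, obtained by extracting an almost surely convergent subsequence from a bounded sequence of functions. Such a subsequence need not exist on a non-atomic space. We avoid maximizers altogether, by running a truncated iteration of Blahut--Arimoto, or concave-convex, type \cite{Bla,YR}. For other coupling approaches to $\Phi$-entropies, in the context of continuous-time chains, see \cite{Con,Ped}.
\end{remark}

\subsection{Some examples}

\paragraph{Weakly dependent spin systems.}
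Let $S_1,\dots,S_n$ be standard Borel spaces, equipped with arbitrary probability measures $\pi_1,\dots,\pi_n$ which play the role of external fields. Given a bounded function $H$ on $\Omega=S_1\times\dots\times S_n$, consider
\begin{equation}\label{eq:gibbs}
\PP(\dd x)\ \propto\ e^{H(x)}\prod_{i=1}^n\pi_i(\dd x_i).
\end{equation}
Write $x^{i\to a}$ for the configuration $x$ with its $i$-th coordinate set to $a$. For $i\ne j$, define
\[
D_{ij}:=\sup_{x,a,b}\left|H(x)-H(x^{i\to a})-H(x^{j\to b})+H(x^{i\to a,\,j\to b})\right|,
\qquad \tau_{ij}:=\tanh\left(\frac{D_{ij}}4\right),
\]
and set $\tau_{ii}:=0$. For the Ising Hamiltonian $H(x)=\sum_{i<j}J_{ij}x_ix_j$ on $\{-1,1\}^n$, this gives $\tau_{ij}=\tanh|J_{ij}|$.

\begin{theorem}\label{th:dobrushin}
Let $\rho$ be the largest eigenvalue of the symmetric matrix $\tau$. If $\rho<1$, then $\PP$ satisfies \eqref{eq:shearer} with $C=1/(1-\rho)$.
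\end{theorem}

This constant is attained by two Ising spins with coupling $J>0$ and no field: take $\theta$ uniform on singletons and $f=1+\varepsilon(x_1+x_2)$, and let $\varepsilon\to0$.

The closest earlier result for general Hamiltonians is \cite[Theorem~2.1]{CMT}. It concerns single-site blocks, and its extension to other blocks loses a factor equal to the largest block size. For the Ising model with coupling $J$ on a graph of maximum degree $\Delta$, the range worked out there is $J\le1/(18\Delta)$, whereas Theorem~\ref{th:dobrushin} only needs $\Delta\tanh J<1$. The bounds of \cite{Mar,BCCPSV} apply under Dobrushin-type conditions in total variation, which are less restrictive than ours. Their constants, however, depend on a lower bound on the marginals, and in \cite{BCCPSV} on the degree as well. The spectral criterion of \cite{CCP} is uniform in the fields and can exploit cancellations of signs, but it is formulated for pair interactions between finitely many spin values.

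\paragraph{Pair interactions up to the tree threshold.}
Now let $G=([n],E)$ be a simple graph, and suppose that
\[
H(x)\ =\ \sum_{e=\{i,j\}\in E}\varphi_e(x_i,x_j),
\]
with each $\varphi_e$ bounded. Write $D_e:=D_{ij}$ for $e=\{i,j\}$. For $t\in[0,1]$, set
\begin{equation}\label{eq:chi}
\chi(t):=\max_{j\in[n]}\ \sum_{w}\ \prod_{e\in w}\tanh\left(\frac{tD_e}4\right),
\qquad h:=\max_{j\in[n]}\sum_{e\ni j}\osc(\varphi_e).
\end{equation}
Here $w$ runs over the self-avoiding walks in $G$ that start at $j$, and the walk of length zero has weight $1$.

\begin{theorem}\label{th:tree}
The measure $\PP$ satisfies \eqref{eq:shearer} with constant
\[
C_G\ :=\ \exp\left(h\int_0^1\chi(t)\,\dd t\right).
\]
In particular, suppose that $G$ has maximum degree at most $\Delta\ge3$, and that $D_e\le D$ and $\osc(\varphi_e)\le b$ for all $e$, where $D>0$. If $(\Delta-1)\tanh(D/4)\le1-\delta$ for some $\delta\in[0,1)$, then
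\begin{equation}\label{eq:CG}
C_G\ \le\ \min\left\{\frac1\delta,\ \mathrm{e}\,n\right\}^{\gamma},
\qquad\text{where}\quad \gamma:=\frac{4b}{D}\cdot\frac{\Delta}{\Delta-2}.
\end{equation}
\end{theorem}

One can always arrange that $b=2D$, so that $\gamma\le24$. Indeed, fix reference spins $o,o'$ and replace $\varphi_e(a,a')$ with $\varphi_e(a,a')-\varphi_e(a,o')-\varphi_e(o,a')+\varphi_e(o,o')$. This function takes values in $[-D,D]$, and the one-body terms can be absorbed into the measures $\pi_i$. Thus \eqref{eq:shearer} holds with $C=\delta^{-24}$, whatever the degree, the spin spaces and the fields.

The $q$-state Potts model has $\varphi_e(a,a')=\beta\,\mathbf 1_{a=a'}$ with $\beta\in\R$. Here $D=2|\beta|$ and $b=|\beta|$, so $\gamma=2\Delta/(\Delta-2)\le6$. The constant is then independent of $n$ and $q$ throughout the range
\[
|\beta|\ <\ \log\frac{\Delta}{\Delta-2},
\]
and polynomial in $n$ at its endpoints. For no $q\ge2$ can the upper endpoint be raised while keeping uniformity in the fields. Indeed, if each $\pi_i$ is uniform on the same two colors, we obtain the Ising model. Beyond that endpoint, its Glauber dynamics is exponentially slow on random $\Delta$-regular graphs (see \cite{MS} and the references therein).

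For the Ising model, \eqref{eq:shearer} was established in this range by Caputo, Chen and Parisi \cite{CCP}, with an exponent at criticality that is half of ours. For $q\ge3$, their degree-free criterion covers $|\beta|<1/\Delta$ in our normalization, which is less than half of the above range. For multi-spin systems with finitely many spin values, Li and Yang \cite{LY} recently proved spatial mixing when the Birkhoff coefficient times the growth rate of self-avoiding walks is below $1$. Theorem~\ref{th:tree} is an entropic counterpart of their result. We are not aware of an earlier factorization for general spins that reaches this threshold with constants uniform in the degree and the fields.

\paragraph{Swendsen--Wang dynamics.}
Consider the Potts model with $\beta>0$. One step of the Swendsen--Wang dynamics first keeps each monochromatic edge independently with probability $1-e^{-\beta}$. It then resamples the spins conditionally on the set of kept edges. Let $P_{\rm SW}$ denote its transition operator.

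\begin{theorem}\label{th:SW}
Suppose that $G$ has maximum degree at most $\Delta\ge3$, and that $(\Delta-1)\tanh(\beta/2)\le1-\delta$ with $\delta>0$. Then, for all $q\ge2$, all external fields and all $f\ge0$,
\[
\ent(P_{\rm SW}f)\ \le\ \left(1-\delta^{\frac{2\Delta}{\Delta-2}}\right)\ent(f).
\]
In zero field, the mixing time is $O(\delta^{-6}\log(n+\log q))$, with a universal implicit constant.
\end{theorem}

Logarithmic mixing for Potts models on graphs of unbounded degree is raised as an open question in \cite{CCP}. Theorem~\ref{th:SW} answers it in the stated range of temperatures. For fixed $\Delta$ and zero field, lower temperatures can be reached: see \cite{BCCPSV}, and \cite{BGPZ} for random regular graphs up to the Potts uniqueness threshold.

\paragraph{The cone measure on $\ell_p^n$-spheres.}
Let $p>0$ and $n\ge2$. Let $\xi_1,\dots,\xi_n$ be independent with density proportional to $e^{-|u|^p}$ on $\R$. The cone measure is the law $\PP$ of $\xi/\|\xi\|_p$. Set $\theta_{\star\star}:=\min_{i<j}\sum_{A\supset\{i,j\}}\theta_A$.

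\begin{theorem}\label{th:sphere}
Let $\Phi(u)=u\log u$, or $\Phi(u)=u^{1+1/r}$ with $r\ge1$. For every $p>0$, every probability vector $\theta$, and every $f\ge0$ with $f,\Phi(f)\in L^1$, the cone measure satisfies
\[
\sum_{A\subset[n]}\theta_A\,\ent^\Phi(\EE_Af)\ \le\ (1-\theta_{\star\star})\,\ent^\Phi(f).
\]
\end{theorem}

By \eqref{eq:chain}, the case $\Phi(u)=u\log u$ is \cite[Conjecture~1]{CS}. For $p=2$ that case is due to \cite{BCLM}, where a related estimate for general $p$ is also proved under symmetry assumptions on $f$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Step 1: Lipschitz contraction}

If $f$ is admissible, then so is each $T_i^\star f$. We may therefore define the bounded function
\[
\Lambda f\ :=\ \sum_{i=1}^M\theta_i\,T_i\left[\Phi'(T_i^\star f)\right].
\]

\begin{proposition}[Lipschitz contraction]\label{pr:lip}
Assume (i) and (ii). If $f$ is admissible and $\Phi'(f)$ is Lipschitz, then $\Lip(\Lambda f)\le(1-\kappa)\,\Lip(\Phi'(f))$.
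\end{proposition}

\begin{proof}
Put $L:=\Lip(\Phi'(f))$. By (i) and the definition of $W_\Phi$, the function $g_i:=\Phi'(T_i^\star f)$ is $L\ell_i$-Lipschitz on $\Omega_i$. Hence
\[
|T_ig_i(x)-T_ig_i(x')|\ \le\ L\ell_i\,W_1(T_i(x,\cdot),T_i(x',\cdot)).
\]
Averaging over $i$ with the weights $\theta_i$ and using (ii) proves the claim.
\end{proof}

\subsection{Step 2: a monotone iteration}

Fix $s>1-\kappa$, and consider the functional
\[
J(f)\ :=\ \sum_{i=1}^M\theta_i\,\ent^\Phi(T_i^\star f)-s\,\ent^\Phi(f).
\]
We want to show that $J\le0$. The next result, which uses neither (i) nor (ii), improves any given function without enlarging the interval in which it takes its values.

\begin{proposition}[Monotonicity]\label{pr:monotone}
Let $0<a<b$ and $f\colon\Omega\to[a,b]$. There is a function $\hat f\colon\Omega\to[a,b]$ such that
\[
\EE[\hat f]=\EE[f],\qquad \Lip(\Phi'(\hat f))\le s^{-1}\Lip(\Lambda f),\qquad J(\hat f)\ge J(f).
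\]
\end{proposition}

\begin{proof}
The map $\Phi'$ is an increasing homeomorphism from $[a,b]$ onto $I:=[\Phi'(a),\Phi'(b)]$. Let $\Pi\colon\R\to I$ be the nearest-point projection. For $\alpha\in\R$, define $f_\alpha\colon\Omega\to[a,b]$ by
\[
\Phi'(f_\alpha)\ =\ \Pi\left(s^{-1}\Lambda f+\alpha\right).
\]
The map $\alpha\mapsto\EE[f_\alpha]$ is continuous. Since $\Lambda f$ is bounded, it equals $a$ for very negative $\alpha$ and $b$ for very large $\alpha$. We may thus choose $\alpha$ so that $\hat f:=f_\alpha$ has the same mean as $f$. The Lipschitz bound holds because $\Pi$ is $1$-Lipschitz.

It remains to compare $J(\hat f)$ with $J(f)$. By convexity,
\[
\Phi'(u)(v-u)\ \le\ \Phi(v)-\Phi(u)\ \le\ \Phi'(v)(v-u),\qquad u,v>0.
\]
The four functions $f,\hat f,T_i^\star f,T_i^\star\hat f$ have the same mean. The left inequality and \eqref{eq:adjoint} therefore give
\[
\ent^\Phi(T_i^\star\hat f)-\ent^\Phi(T_i^\star f)
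\ \ge\ \int\Phi'(T_i^\star f)\,T_i^\star(\hat f-f)\,\dd\PP_i
\ =\ \EE\left[(\hat f-f)\,T_i[\Phi'(T_i^\star f)]\right].
\]
The right inequality gives $\ent^\Phi(\hat f)-\ent^\Phi(f)\le\EE[(\hat f-f)\Phi'(\hat f)]$. Combining these bounds, and using $\EE[\hat f-f]=0$ to insert $\alpha$, we find
\[
J(\hat f)-J(f)\ \ge\ s\,\EE\left[(\hat f-f)\left(s^{-1}\Lambda f+\alpha-\Phi'(\hat f)\right)\right].
\]
Where the second factor is positive, we have $\hat f=b\ge f$. Where it is negative, we have $\hat f=a\le f$. The integrand is therefore non-negative.
\end{proof}

\subsection{Step 3: entropy contraction}

\begin{proposition}[The Lipschitz case]\label{pr:lipcase}
Assume (i) and (ii), but not necessarily \eqref{eq:dense}. Then \eqref{eq:main} holds for every admissible $f$ with $\Lip(\Lambda f)<\infty$.
\end{proposition}

\begin{proof}
Choose $0<a<b$ so that $f$ takes values in $[a,b]$. Set $f_0:=f$ and $f_{k+1}:=\hat f_k$, as provided by Proposition~\ref{pr:monotone}. The numbers $L_k:=\Lip(\Phi'(f_k))$ satisfy $L_1<\infty$. By Propositions~\ref{pr:lip} and~\ref{pr:monotone},
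\[
L_{k+1}\ \le\ \frac{1-\kappa}{s}\,L_k,\qquad k\ge1.
\]
Thus $L_k\to0$.

Fix $o\in\Omega$. For each $x$ we have $|\Phi'(f_k(x))-\Phi'(f_k(o))|\le L_k\,d(o,x)\to0$. Since the inverse of $\Phi'$ is uniformly continuous on $I$, it follows that $f_k-f_k(o)\to0$ pointwise. As $\EE[f_k]=\EE[f]$, bounded convergence gives $f_k(o)\to\EE[f]$. Hence $f_k\to\EE[f]$ pointwise and boundedly, and $\ent^\Phi(f_k)\to0$.

Jensen's inequality gives $0\le\ent^\Phi(T_i^\star f_k)\le\ent^\Phi(f_k)$. Consequently,
\[
J(f)\ \le\ J(f_k)\ \le\ \ent^\Phi(f_k)\ \xrightarrow[k\to\infty]{}\ 0.
\]
So $J(f)\le0$, and we conclude by letting $s$ decrease to $1-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
First let $f$ take values in $[a,b]\subset(0,\infty)$. By \eqref{eq:dense}, there are Lipschitz functions $g_k$ converging almost surely to $\Phi'(f)$. After composing with $\Pi$, we may assume that they take values in $I$. By Propositions~\ref{pr:lip} and~\ref{pr:lipcase}, the functions $f_k:=(\Phi')^{-1}(g_k)$ satisfy \eqref{eq:main}. They converge to $f$ in $L^1(\PP)$, so $T_i^\star f_k\to T_i^\star f$ in $L^1(\PP_i)$. Since $\Phi$ is Lipschitz on $[a,b]$, the inequality passes to the limit.

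For general $f$, apply the previous case to $f_k:=\min\{\max\{f,1/k\},k\}$. Note that $f_k$ lies between $1$ and $f$. Hence $\Phi(f_k)$ is bounded above by $\max\{\Phi(1),\Phi(f)\}$, and below by $\Phi(1)+\Phi'(1)(f_k-1)$. Dominated convergence shows that $f_k\to f$ in $L^1$ and that $\ent^\Phi(f_k)\to\ent^\Phi(f)$. Moreover, $T_i^\star f_k\to T_i^\star f$ in $L^1(\PP_i)$. Fatou's lemma, applied with the non-negative function $u\mapsto\Phi(u)-\Phi(1)-\Phi'(1)(u-1)$, now gives
\[
\ent^\Phi(T_i^\star f)\ \le\ \liminf_{k\to\infty}\ent^\Phi(T_i^\star f_k),
\]
and \eqref{eq:main} follows.
\end{proof}

\section{Applications}

Until Section~\ref{sec:sphere}, we take $\Phi(u)=u\log u$.

\subsection{Birkhoff's estimate}

Our bounds on $\We$ rest on the following form of Birkhoff's contraction theorem \cite{Bir}. We include the short proof.

\begin{lemma}\label{lm:birkhoff}
Let $\mu,\nu$ be equivalent probability measures on a measurable space $S$, with $\osc\big(\log\frac{\dd\mu}{\dd\nu}\big)\le D$. Then, for every bounded $g\colon S\to\R$,
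\begin{equation}\label{eq:birkhoff}
|\log\mu(e^g)-\log\nu(e^g)|\ \le\ \tanh(D/4)\,\osc(g).
\end{equation}
Consequently, for any Markov kernel $K$ from $S$ to a metric space,
\begin{equation}\label{eq:mixture}
\We(\mu K,\nu K)\ \le\ \tanh(D/4)\,\sup_{c,c'\in S}\We\left(K(c,\cdot),K(c',\cdot)\right).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $R:=e^D>1$. The density $\psi=\dd\mu/\dd\nu$ takes values in an interval $[a,aR]$ containing $1$. On this interval, convexity gives $(\psi-1)_+\le(aR-1)(\psi-a)/(aR-a)$. Integrating against $\nu$, we get
\[
\|\mu-\nu\|_{\rm TV}\ \le\ \frac{R+1-aR-a^{-1}}{R-1}\ \le\ \frac{\sqrt R-1}{\sqrt R+1}\ =\ \tanh(D/4).
\]
The same bound applies to the tilted measures $\mu_t\propto e^{tg}\mu$ and $\nu_t\propto e^{tg}\nu$, whose relative density is a multiple of $\psi$. The estimate \eqref{eq:birkhoff} now follows from the identity
\[
\log\mu(e^g)-\log\nu(e^g)\ =\ \int_0^1\left(\mu_t(g)-\nu_t(g)\right)\dd t.
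\]
For \eqref{eq:mixture}, take a bounded Lipschitz function $g$ on the target space and apply \eqref{eq:birkhoff} to $\log Ke^g$. The oscillation of this function is at most $\Lip(g)$ times the supremum in \eqref{eq:mixture}.
\end{proof}

\subsection{Weakly dependent spins: proof of Theorem \ref{th:dobrushin}}

We use the everywhere defined version of $\EE_A$ obtained from \eqref{eq:gibbs} by integrating over the coordinates in $A$. For bounded $g\colon\Omega\to\R$, let $\partial g\in\R_+^n$ be the vector with entries
\[
\partial_jg\ :=\ \sup_{x,a}|g(x)-g(x^{j\to a})|.
\]
Inequalities between vectors or matrices are meant entrywise. Fix $\lambda\in(\rho,1)$ and set $u:=\sum_{k\ge0}\lambda^{-k}\tau^k\mathbf 1$. The series converges because $\rho$ is the spectral radius of the non-negative matrix $\tau$, and
\begin{equation}\label{eq:u}
u\ge\mathbf 1,\qquad \tau u\le\lambda u.
\end{equation}
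For $A\subset[n]$, we have $(\Id-\tau_{AA})^{-1}=\sum_{k\ge0}(\tau_{AA})^k\ge\Id$. Listing the indices of $A$ first, define the non-negative $n\times n$ matrix
\[
N_A\ :=\ \begin{pmatrix}0&0\\ \tau_{A^cA}(\Id-\tau_{AA})^{-1}&\Id\end{pmatrix}.
\]
The same matrices arise in the treatment of Gaussian free fields in \cite{CS}. The next lemma shows that they also govern our spin system. It is a non-linear version of Dobrushin's comparison argument \cite{Dob}.

\begin{lemma}\label{lm:block}
For every $A\subset[n]$ and every bounded $g$, we have $\partial(\log\EE_Ae^g)\le N_A\,\partial g$.
\end{lemma}

\begin{proof}
The case $A=\emptyset$ is trivial. Suppose next that $A=\{i\}$, and put $\tilde g:=\log\EE_{\{i\}}e^g$. Clearly $\partial_i\tilde g=0$. Let $x,x'$ differ only at some $j\ne i$, and let $\mu,\mu'$ be the corresponding conditional laws of the $i$-th spin. Then $\osc(\log\frac{\dd\mu}{\dd\mu'})\le D_{ij}$. We pass from
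\[
\tilde g(x)=\log\int e^{g(x^{i\to a})}\mu(\dd a)
\]
to $\tilde g(x')$ in two moves. Replacing $\mu$ by $\mu'$ costs at most $\tau_{ij}\,\partial_ig$, by \eqref{eq:birkhoff}. Replacing $x$ by $x'$ in the integrand costs at most $\partial_jg$. Thus $\partial_j\tilde g\le\partial_jg+\tau_{ji}\,\partial_ig$, which is the claim for singletons.

Now let $A$ be any non-empty set. If $e_i$ denotes the $i$-th basis vector, then $N_{\{i\}}v=v-v_i(\Id-\tau)e_i$ for all $v\in\R^n$. The definition of $N_A$ gives $N_A(\Id-\tau)e_i=0$ for $i\in A$. Therefore,
\begin{equation}\label{eq:absorb}
N_AN_{\{i\}}\ =\ N_A,\qquad i\in A.
\end{equation}
Define $g_0:=g$ and $g_{k+1}:=\log\EE_{\{i_k\}}e^{g_k}$, where $i_k$ maximizes $u_i\,\partial_ig_k$ over $i\in A$. Set $\sigma_k:=\sum_{i\in A}u_i\,\partial_ig_k$. The singleton case and \eqref{eq:u} give
\[
\sigma_{k+1}\ \le\ \sigma_k-(1-\lambda)\,u_{i_k}\partial_{i_k}g_k\ \le\ \left(1-\frac{1-\lambda}{n}\right)\sigma_k,
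\]
so $\sigma_k\to0$. When the coordinates outside $A$ are frozen, $g_k$ varies by at most $\sigma_k$. Since $\EE_Ae^{g_k}=\EE_Ae^g$, it follows that $g_k\to\log\EE_Ae^g$ uniformly.

Finally, the singleton case and \eqref{eq:absorb} show that $N_A\partial g_{k+1}\le N_A\partial g_k$. Hence, for $j\notin A$,
\[
\partial_jg_k\ \le\ (N_A\partial g_k)_j\ \le\ (N_A\partial g)_j,
\]
and we let $k\to\infty$. For $j\in A$, both sides of the claimed inequality vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dobrushin}]
We choose a metric adapted to $\theta$. By \eqref{eq:u},
\[
\tau_{AA^c}\,u_{A^c}\ \le\ (\Id-\tau_{AA})u_A-(1-\lambda)u_A.
\]
Multiplying by $(\Id-\tau_{AA})^{-1}\ge\Id$ shows that $(N_A^\top u)_j\le\lambda u_j$ for $j\in A$. For $j\notin A$ we have $(N_A^\top u)_j=u_j$. Thus $N:=\sum_A\theta_AN_A$ satisfies
\[
N^\top u\ \le\ \left(1-(1-\lambda)\theta_\star\right)u.
\]
Fix $s>1-(1-\lambda)\theta_\star$. The non-negative series $v:=\sum_{k\ge0}s^{-k}N^k\mathbf 1$ converges, as one sees by taking its scalar product with $u$. It satisfies $v\ge\mathbf 1$ and $Nv\le sv$.

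Equip $\Omega$ and $\Omega_A:=\prod_{j\notin A}S_j$ with the metrics
\[
d(x,x'):=\sum_{j=1}^nv_j\,\mathbf 1_{x_j\ne x'_j},\qquad
d_A(y,y'):=\sum_{j\notin A}(N_Av)_j\,\mathbf 1_{y_j\ne y'_j}.
\]
Let $T_A$ be the deterministic kernel $x\mapsto x_{A^c}$, whose reverse kernel is $\EE_A$. Any bounded $g$ satisfies $\partial g\le\Lip(g)\,v$. By Lemma~\ref{lm:block}, the function $\log\EE_Ae^g$ is then $\Lip(g)$-Lipschitz for $d_A$. This is condition (i) with $\ell_A=1$. Condition (ii) holds with $1-\kappa=s$, because
\[
\sum_A\theta_A\,d_A(x_{A^c},x'_{A^c})\ =\ \sum_{j=1}^n(Nv)_j\,\mathbf 1_{x_j\ne x'_j}\ \le\ s\,d(x,x').
\]
Theorem~\ref{th:main} yields $\sum_A\theta_A\ent(\EE_Af)\le s\,\ent(f)$. Let $s$ decrease to $1-(1-\lambda)\theta_\star$, let $\lambda$ decrease to $\rho$, and use \eqref{eq:chain}.
\end{proof}

\subsection{Pair interactions: proof of Theorem \ref{th:tree}}

Subtracting constants, we assume that $0\le\varphi_e\le b_e:=\osc(\varphi_e)$. For $t\in[0,1]$ and any family $\pi=(\pi_j)$ of single-site laws, let
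\[
\PP_{t,\pi}(\dd x)\ \propto\ e^{tH(x)}\prod_j\pi_j(\dd x_j).
\]
Conditioning on $Z_j=a$ amounts to replacing $\pi_j$ with the Dirac mass at $a$. We denote the resulting measure by $\PP_{t,\pi}^{j\to a}$. It is defined for every $a\in S_j$ and belongs to the same family. In this section, all product spaces carry the Hamming distance.

\paragraph{A recursion along self-avoiding walks.}
The following argument adapts to $\We$ the edge-by-edge telescoping familiar from the correlation decay method \cite{Wei}; see also \cite{LY}. Fix $t$ and put $\tau_e:=\tanh(tD_e/4)$. Let $\chi_j(G)$ be the sum over walks starting at $j$ that appears in \eqref{eq:chi}. Splitting according to the first step gives
\begin{equation}\label{eq:saw}
\chi_j(G)\ =\ 1+\sum_{k\sim j}\tau_{\{j,k\}}\,\chi_k(G-j),
\end{equation}
where $G-j$ is the graph $G$ with the vertex $j$ deleted.

\begin{lemma}\label{lm:saw}
For all $\pi$, all $j$ and all $a,a'\in S_j$, we have $\We\big(\PP_{t,\pi}^{j\to a},\PP_{t,\pi}^{j\to a'}\big)\le\chi_j(G)$.
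\end{lemma}

\begin{proof}
We argue by induction on the number of vertices, the case of a single vertex being clear. Let $k_1,\dots,k_m$ be the neighbors of $j$, and write $\varphi_l(a,c)$ for the interaction between spin $a$ at $j$ and spin $c$ at $k_l$. For $0\le r\le m$, let $\QQ_r$ be the Gibbs measure on $G-j$ with interactions $t\varphi_e$, in which $\pi_{k_l}$ is reweighted by $e^{t\varphi_l(a',\cdot)}$ for $l\le r$ and by $e^{t\varphi_l(a,\cdot)}$ for $l>r$.

The two measures in the statement are $\delta_a\otimes\QQ_0$ and $\delta_{a'}\otimes\QQ_m$. Passing through $\delta_{a'}\otimes\QQ_0$ and using the triangle inequality, we see that their distance is at most
\[
1+\sum_{r=1}^m\We(\QQ_{r-1},\QQ_r).
\]
The measures $\QQ_{r-1}$ and $\QQ_r$ differ only through the single-site law at $k_r$. They are therefore mixtures of the same kernel $K(c,\cdot):=\QQ_r^{k_r\to c}$, the mixing measures being their marginals at $k_r$. The relative density of these marginals is proportional to $c\mapsto e^{t(\varphi_r(a',c)-\varphi_r(a,c))}$, whose logarithm has oscillation at most $tD_{\{j,k_r\}}$. By \eqref{eq:mixture} and the induction hypothesis,
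\[
\We(\QQ_{r-1},\QQ_r)\ \le\ \tau_{\{j,k_r\}}\,\chi_{k_r}(G-j).
\]
Summing over $r$ and using \eqref{eq:saw} completes the induction.
\end{proof}

\begin{proposition}[Subadditivity]\label{pr:subadd}
Under any of the measures $\PP_{t,\pi}$, for every probability vector $(\theta_B)_{B\subset[n]}$ and every $f\in L\log L$,
\[
\sum_{B\subset[n]}\theta_B\,\ent(\EE[f|Z_B])\ \le\ \chi(t)\,\theta^\star\,\ent(f),
\qquad\text{where}\quad\theta^\star:=\max_j\sum_{B\ni j}\theta_B.
\]
\end{proposition}

\begin{proof}
Let $T_B$ be the deterministic kernel $x\mapsto x_B$. Its reverse kernel $T_B^\star(y,\cdot)$ is $\PP_{t,\pi}$ with $\pi_j$ replaced by $\delta_{y_j}$ for all $j\in B$. If $y$ and $y'$ differ at one site, Lemma~\ref{lm:saw} gives $\We(T_B^\star(y,\cdot),T_B^\star(y',\cdot))\le\chi(t)$. By the triangle inequality, condition (i) holds with $\ell_B=\chi(t)$. Condition (ii) holds with $1-\kappa=\chi(t)\theta^\star$, since
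\[
\sum_B\theta_B\,\#\{j\in B\colon x_j\ne x'_j\}\ \le\ \theta^\star\,d(x,x').
\]
The claim is now an instance of Theorem~\ref{th:main}.
\end{proof}

\paragraph{Removing the interaction.}
Let $Z\sim\PP=\PP_{1,\pi}$. Given $Z$, let $\omega\subset E$ contain each edge $e$ independently with probability $1-e^{-\varphi_e(Z)}$. Write $V(\omega)$ for the set of endpoints of the edges in $\omega$, and let
\[
\cG\ :=\ \sigma\left(\omega,Z_{V(\omega)}\right).
\]
For the ferromagnetic Potts model, $(Z,\omega)$ is the Edwards--Sokal coupling \cite{ES}. We shall reveal $\cG$ gradually. This is a localization scheme in the sense of Chen and Eldan \cite{CE}, and a relative of the edge-tilting field dynamics of \cite{CJMYZ}.

\begin{proposition}[Conservation of entropy]\label{pr:conserve}
For every $f\in L\log L$, viewed as a function of $Z$, we have $\ent(f)\le C_G\,\EE[\ent(f|\cG)]$.
\end{proposition}

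\begin{proof}
Fix an integer $m>h\chi(1)$. We first analyze a single small step. Let $Z\sim\PP_{t,\pi'}$ for arbitrary $t$ and $\pi'$. Given $Z$, let $\eta$ contain each edge independently with probability $1-e^{-\varphi_e(Z)/m}$. We claim that
\begin{equation}\label{eq:onestep}
\EE\left[\ent(f\,|\,\eta,Z_{V(\eta)})\right]\ \ge\ \left(1-\frac{h\chi(t)}m\right)\ent(f).
\end{equation}
To prove this, let $\zeta\subset E$ be independent of $Z$ and contain each edge independently with probability $p_e:=1-e^{-b_e/m}\le b_e/m$. Let $U=(U_e)$ be further independent uniform variables on $[0,1]$. We may realize $\eta$ as the set of edges $e\in\zeta$ with $p_eU_e\le1-e^{-\varphi_e(Z)/m}$. Then $(\eta,Z_{V(\eta)})$ is a function of $(\zeta,U,Z_{V(\zeta)})$. Writing $\theta$ for the law of $V(\zeta)$, we obtain
\[
\ent\left(\EE[f\,|\,\eta,Z_{V(\eta)}]\right)\ \le\ \ent\left(\EE[f\,|\,\zeta,U,Z_{V(\zeta)}]\right)\ =\ \sum_B\theta_B\,\ent(\EE[f|Z_B]).
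\]
A union bound gives $\theta^\star\le h/m$. So \eqref{eq:onestep} follows from Proposition~\ref{pr:subadd} and \eqref{eq:chain}.

We now return to $Z\sim\PP$. Let $\eta_1,\dots,\eta_m$ be copies of $\eta$ that are independent conditionally on $Z$. Their union has the conditional law of $\omega$, and we identify it with $\omega$. Set
\[
V_k:=V(\eta_1\cup\dots\cup\eta_k),\qquad \cG_k:=\sigma(\eta_1,\dots,\eta_k,Z_{V_k}).
\]
Given $Z=x$, a specified sequence $(\eta_1,\dots,\eta_k)$ has probability
\begin{equation}\label{eq:likelihood}
e^{-\frac kmH(x)}\ \prod_{l=1}^k\ \prod_{e\in\eta_l}\left(e^{\varphi_e(x)/m}-1\right),
\end{equation}
and the double product depends on $x$ only through $x_{V_k}$. By Bayes' formula, the law of $Z$ given $\cG_k$ is $\PP_{1-k/m,\pi'}$, where $\pi'_j=\delta_{Z_j}$ for $j\in V_k$ and $\pi'_j=\pi_j$ otherwise.

The set $\eta_{k+1}$ is independent of $\cG_k$ conditionally on $Z$, and $\cG_{k+1}$ is generated by $\cG_k$ and $(\eta_{k+1},Z_{V(\eta_{k+1})})$. We may therefore apply \eqref{eq:onestep} conditionally on $\cG_k$, which gives
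\[
\EE[\ent(f|\cG_{k+1})]\ \ge\ \left(1-\frac{h\,\chi(1-k/m)}m\right)\EE[\ent(f|\cG_k)].
\]
Since $\cG_0$ is trivial and $\cG\subset\cG_m$, it follows that
\[
\EE[\ent(f|\cG)]\ \ge\ \ent(f)\prod_{k=1}^m\left(1-\frac{h\,\chi(k/m)}m\right).
\]
The left-hand side does not depend on $m$. As $\chi$ is continuous, the product tends to $1/C_G$ when $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tree}]
Formula \eqref{eq:likelihood} with $k=m=1$ shows that the law of $Z$ given $\cG$ is of the form $\PP_{0,\pi'}$, which is a product measure. It thus satisfies \eqref{eq:shearer} with $C=1$; this is the case $H=0$ of Theorem~\ref{th:dobrushin}. Averaging, we get
\[
\theta_\star\,\EE[\ent(f|\cG)]\ \le\ \sum_A\theta_A\,\EE[\ent(f\,|\,\cG,Z_{A^c})]\ \le\ \sum_A\theta_A\,\EE[\ent_A(f)].
\]
Together with Proposition~\ref{pr:conserve}, this proves the first assertion.

For \eqref{eq:CG}, put $u:=\tanh(tD/4)$ and $z:=(\Delta-1)u\in[0,1-\delta]$. At most $\Delta(\Delta-1)^{k-1}$ self-avoiding walks of length $k\ge1$ start at a given vertex, and none has length $n$ or more. Hence
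\[
\chi(t)\ \le\ 1+\sum_{k=1}^{n-1}\left(z^k+uz^{k-1}\right)\ \le\ (1+u)\sum_{k=0}^{n-1}z^k.
\]
Moreover,
\[
\frac{\dd z}{\dd t}\ =\ \frac D4(\Delta-1)(1-u)(1+u)\ \ge\ \frac D4(\Delta-2)(1+u).
\]
Changing variables, we arrive at
\[
\int_0^1\chi(t)\,\dd t\ \le\ \frac4{D(\Delta-2)}\sum_{k=1}^n\frac{(1-\delta)^k}k\ \le\ \frac4{D(\Delta-2)}\,\log\min\left\{\frac1\delta,\ \mathrm{e}\,n\right\}.
\]
Since $h\le b\Delta$, the bound \eqref{eq:CG} follows.
\end{proof}

\subsection{Swendsen--Wang dynamics: proof of Theorem \ref{th:SW}}

With $\varphi_e(a,a')=\beta\,\mathbf 1_{a=a'}$, the set $\omega$ of the previous section is the set of edges kept by the dynamics. Thus $P_{\rm SW}f=\EE[\EE[f|\omega]\,|\,Z]$, and $P_{\rm SW}$ is self-adjoint. Jensen's inequality, \eqref{eq:chain} and Proposition~\ref{pr:conserve} give
\[
\ent(P_{\rm SW}f)\ \le\ \ent(\EE[f|\omega])\ \le\ \ent(\EE[f|\cG])\ \le\ \left(1-\frac1{C_G}\right)\ent(f).
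\]
By \eqref{eq:CG} with $b=\beta$ and $D=2\beta$, we have $1/C_G\ge\delta^{2\Delta/(\Delta-2)}\ge\delta^6$.

The hypothesis also implies $\beta\Delta\le\Delta\log\frac\Delta{\Delta-2}\le4$. In zero field, any initial law therefore has relative entropy at most
\[
\max_x\log\frac1{\PP(x)}\ \le\ n\log q+\beta|E|\ \le\ n(\log q+2).
\]
Iterating the contraction and applying Pinsker's inequality gives the mixing time bound. \qed

\subsection{The cone measure: proof of Theorem \ref{th:sphere}}\label{sec:sphere}

The metric and the coupling below are those of \cite{CS}, where (a) and (b) are verified for this model. We recall the computation for completeness.

Let $\Omega$ be the set of $x\in\R^n$ with $\|x\|_p=1$ and no zero coordinate, which has full measure. For $x,y\in\Omega$, put $v_i:=|x_i|^p-|y_i|^p$ and
\[
d(x,y)\ :=\ \sum_{i=1}^n|v_i|+\#\{i\colon x_iy_i<0\}.
\]
This metric induces the usual topology on $\Omega$, so \eqref{eq:dense} holds.

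For non-empty $A$, the vector $\xi_A/\|\xi_A\|_p$ is independent of $(\|\xi_A\|_p,\xi_{A^c})$. Hence $\EE_A$ is represented by the kernel $T_A=T_A^\star$ that keeps $x_{A^c}$ and replaces $x_A$ with $\|x_A\|_p\,\xi_A/\|\xi_A\|_p$. We let $T_\emptyset$ be the identity.

Let $\mu$ and $\nu$ be the positive and negative parts of $v$, viewed as measures on $[n]$. They have disjoint supports and a common total mass $m$. If we update $x$ and $y$ with the same $\xi$, the distance between the results is almost surely equal to
\begin{align*}
R_A\ &:=\ \sum_{i\notin A}|v_i|+\Big|\sum_{i\in A}v_i\Big|+\#\{i\notin A\colon x_iy_i<0\}\\
&\phantom{:}=\ 2m-2\min\{\mu(A),\nu(A)\}+\#\{i\notin A\colon x_iy_i<0\}.
\end{align*}
Since $R_A\le d(x,y)$, Lemma~\ref{lm:compare} gives condition (i) with $\ell_A=1$, for each $\Phi$ in the statement. If $m>0$, then
\[
\sum_A\theta_A\min\{\mu(A),\nu(A)\}\ \ge\ \frac1m\sum_A\theta_A\,\mu(A)\nu(A)\ =\ \frac1m\sum_{i\ne j}\mu_i\nu_j\sum_{A\supset\{i,j\}}\theta_A\ \ge\ m\,\theta_{\star\star},
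\]
and the resulting bound is trivial if $m=0$. Moreover, each index lies outside $A$ with $\theta$-probability at most $1-\theta_\star\le1-\theta_{\star\star}$. Therefore $\sum_A\theta_AR_A\le(1-\theta_{\star\star})\,d(x,y)$. This is condition (ii) with $\kappa=\theta_{\star\star}$, and Theorem~\ref{th:main} concludes the proof. \qed

\end{document}
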